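# Which degeneracies preserve the unweighted Kato estimate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=(-1)^mw^{-1}\operatorname{div}_m(wA\nabla^m)$ with $w\in A_2$. For every order $2m$ and every $1<p<\infty$, we characterize the weights for which $\|L^{1/2}f\|_{L^p(dx)}\approx\|\nabla^mf\|_{L^p(dx)}$ holds uniformly over elliptic systems. For $p=2$ and $n>2m$, this weakens the known sufficient condition $A_1\cap RH_{1+n/2m}$ to $A_1\cap RH_{\max\{2,n/2m\}}$, which is new even for scalar second-order operators. For $w=|x|^{-\gamma}$ we obtain the range $-\varepsilon<\gamma<\min\{2m+\varepsilon,n/2\}$ and show that it is sharp for scalar operators.

## 1. Introduction

Let $n\ge2$, $m\ge1$, $w\in A_2(\mathbb R^n)$ and $d\mu=w\,dx$. We write $\|\cdot\|_p$ for the **unweighted** $L^p$ norm. The symbols $(\cdot,\cdot)$, $\|\cdot\|_\mu$ and all adjoints refer to $L^2(\mu)$.

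Let $D=\nabla^m$ be the tensor of $m$-th derivatives of a $\mathbb C^N$-valued function. Let $H^m_\mu$ be the weighted Sobolev space, and $\dot H^m_\mu$ its completion under $\|Df\|_\mu$, realized modulo polynomials of degree less than $m$. A measurable matrix field $A$ is *$\Lambda$-elliptic* if
$$|A|\le\Lambda,\qquad \operatorname{Re}(ADf,Df)\ge\Lambda^{-1}\|Df\|_\mu^2\quad(f\in H^m_\mu).$$
The associated operator is $L=D^*AD$. The weighted Kato estimate says that $L^{1/2}$ and $L^{*1/2}$ have domain $H^m_\mu$ and
$$\|L^{1/2}f\|_\mu\approx\|Df\|_\mu\approx\|L^{*1/2}f\|_\mu. \tag{K}$$
This is automatic for Hermitian $A$. It was proved for $w=1$ in [3, 4], for $m=1$ in [8, 6], and for scalar operators of all orders in the preprint [12]. We take (K) as a hypothesis, so our proofs do not depend on [12].

Under (K), $L^{1/2}$ extends to an isomorphism $\dot H^m_\mu\to L^2(\mu)$, and the Riesz transform $\mathcal R_L=DL^{-1/2}$ is bounded on $L^2(\mu)$. We study the unweighted estimate
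$$C^{-1}\|Df\|_p\le\|L^{1/2}f\|_p\le C\|Df\|_p\qquad(f\in\dot H^m_\mu), \tag{K$_p$}$$
with infinite values allowed. Its first half says that $\mathcal R_L$ is bounded on $L^p(dx)$.

### Previous results

Cruz-Uribe, Martell and Rios [7] posed the problem of determining the weights for which the unweighted $L^2$ estimate holds. For $m=1$ they proved it for $w\in A_1\cap RH_{1+n/2}$, and for $|x|^{-\gamma}$ with $-\varepsilon<\gamma<2n/(n+2)$. The same thresholds appear in the later work [2].

Zhang [13, Theorem 1.1] states the extension to order $2m$, under the conditions
$$w\in A_1\cap RH_{1+n/2m},\qquad\text{respectively}\qquad -\varepsilon<\gamma<\frac{2mn}{n+2m}.$$
Both [7] and [13] also treat small perturbations of these weight classes, and $p$ near $2$. Recent work of Auscher and Baadi [5] and of Baadi [14] uses reverse Hölder classes for Sobolev embeddings and parabolic Riesz transforms, in weighted spaces such as $L^p(w^{p/2})$. I know of no earlier characterization of the weights for (K$_p$).

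### New results

Let $f_Q$ denote the Lebesgue average over a cube $Q$, and $\ell(Q)$ the side length. Put $r_w=\inf\{r:w\in A_r\}$ and
$$\gamma_w=\inf\Big\{\gamma:\ w_Q\le C_\gamma\big(\ell(R)/\ell(Q)\big)^\gamma w_R\ \text{ for all cubes }Q\subset R\Big\}.$$
Then $\gamma_w\ge0$. By Hölder's inequality, $w\in RH_s$ implies $\gamma_w\le n/s$.

**Theorem 1.** Let $w\in A_2$ and $1<p<\infty$. The following are equivalent.

- **(a)** $p\le2$, and
$$w\in RH_{p'},\qquad r_w\le \frac2p,\qquad \gamma_w\le 2m+n-\frac{2n}p.$$
- **(b)** Every elliptic system satisfying (K) satisfies (K$_p$), with a constant that depends on $A$ only through $N$, $\Lambda$ and the constants in (K).
- **(c)** For every $N$ and $\Lambda$, the Riesz transforms of all real symmetric systems with $\Lambda^{-1}\le A\le\Lambda$ are uniformly bounded on $L^p(dx)$.

For fixed ellipticity there is some additional room.

**Theorem 2.** There is $q>2$, depending only on $n,m,N,\Lambda$ and an upper bound for $[w]_{A_2}$, with the following property. Let $1<p<q$ and $s=\max\{2,p'\}$. If $w\in A_{q/p}\cap RH_s$ and
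$$\gamma_w\,\frac{\min\{s,q\}-1}{q}+n\Big(\frac1q-\frac1s\Big)_+<m, \tag{1}$$
then (K) implies (K$_p$).

These hypotheses are open in $p$, and for $p=2$ condition (1) reads $\gamma_w<mq$. This gives:

**Corollary 3.** If $w\in RH_2$, $r_w=1$ and $\gamma_w\le2m$, then (K) implies (K$_p$) for all $p$ near $2$. In particular this holds for $w\in A_1\cap RH_{\max\{2,n/2m\}}$.

For example, $|x_1|^{-\gamma}$ is allowed for $0\le\gamma<1/2$ in every dimension. The condition $RH_{1+n/2m}$ requires $\gamma<2m/(n+2m)$.

**Theorem 4.** Let $w=|x|^{-\gamma}$ with $|\gamma|<n$.

1. There is $\varepsilon=\varepsilon(n,m,N,\Lambda)>0$ such that (K) implies (K$_2$) whenever $-\varepsilon<\gamma<\min\{2m+\varepsilon,\,n/2\}$.
2. If $\gamma<0$, $\gamma>2m$ or $\gamma\ge n/2$, then some **scalar** operator satisfies (K) but not (K$_2$).

For $n>2m$, Corollary 3 and Theorem 4 strictly improve [7, Theorem 1.2] and [13, Theorem 1.1]. For $n=2m$, the earlier threshold turns out to be sharp. For $n<2m$, [13, Theorem 1.1] is false as stated. It omits the condition $RH_2$, which does appear in the more detailed Theorem 9.10 there. Section 5 includes a counterexample using only test functions.

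For general weights, our proof of necessity uses systems. For scalar equations we prove necessity only in the setting of Theorem 4.

Sufficiency rests on a two-weight trace inequality, used in place of the $L^r(\mu)$ range of the semigroup. Necessity rests on the construction of systems having an eigenfunction whose $m$-th gradient has prescribed size.

## 2. Preliminaries

Write $\langle f\rangle^\nu_{Q,r}=(\nu(Q)^{-1}\int_Q|f|^rd\nu)^{1/r}$, and let $M_r^\nu f$ be the corresponding uncentered maximal function. We omit the superscript when $\nu=\mu$. The plain symbol $M$ is the Hardy–Littlewood operator for $dx$. By $\eta_Q$ we mean a standard cutoff, equal to $1$ on $Q$ and supported in $3Q$. We use basic $A_p$ theory freely, together with three standard facts.

*Sobolev's representation.* For each cube $Q$ there is a projection $P_Q$ onto polynomials of degree less than $m$, with $\|P_Qf\|_{L^\infty(Q)}\lesssim|f|_Q$, such that on $Q$
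$$\nabla^k(f-P_Qf)(x)=\int_QK_k(x,y)Df(y)\,dy,\qquad |K_k(x,y)|\lesssim|x-y|^{m-k-n}\quad(k<m). \tag{2}$$
This gives Poincaré inequalities in $L^1(dx)$, and in $L^r(\nu)$ for $\nu\in A_r$.

*Weighted Sobolev inequality* [9]. If $q_0>2$ is close enough to $2$, then $w\in A_{q_0'}$ and
$$\inf_c\langle f-c\rangle_{Q,q_0}\lesssim\ell(Q)\langle\nabla f\rangle_{Q,q_0'}. \tag{3}$$

*Whitney cubes.* For an open set $\Omega\ne\mathbb R^n$, the maximal dyadic cubes $W$ with $9W\subset\Omega$ partition $\Omega$, and $20W\not\subset\Omega$. If $3W$ meets $3W'$, then $\ell(W)\approx\ell(W')$.

Put
$$J_t=(1+t^{2m}L)^{-1},\qquad \Psi_t=J_t-J_t^2,\qquad \Theta_t=t^mJ_t^2D^*.$$
For $f\in H^m_\mu$ we have $\Theta_tADf=t^{-m}\Psi_tf$.

Whenever $Q,Q',t$ occur together, the cubes have the same side $\ell$ and $\ell/2\le t\le\ell$. We set $\theta(Q,Q')=e^{-c\operatorname{dist}(Q,Q')/\ell}$. The constant $c>0$ may decrease from line to line, so $\theta$ absorbs doubling factors.

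**Lemma 5.** There is $q_0>2$, depending only on $n,m,N,\Lambda$ and a bound for $[w]_{A_2}$, such that the following hold for $L$ and $L^*$.

1. If $q_0'\le r\le q_0$ and $H\in L^2(\mu)\cap L^r(\mu)$, the solution $f\in\dot H^m_\mu$ of $D^*ADf=D^*H$ satisfies $\|Df\|_{L^r(\mu)}\lesssim\|H\|_{L^r(\mu)}$.
2. If $g$ is supported in $Q$ and $u=J_tg$ or $u=J_t^2g$, then
$$\sum_{k\le m}\ell^k\langle\nabla^ku\rangle_{Q',q_0}\lesssim\theta(Q,Q')\langle g\rangle_{Q,2}.$$

*Proof.* The operator $\mathcal R_0=D(-\Delta)^{-m/2}$ is bounded on $L^r(\mu)$ for $r$ near $2$, and maps $L^2(\mu)$ isomorphically onto $D\dot H^m_\mu$. Hence $T=\mathcal R_0^*A\mathcal R_0$ is bounded on these spaces and coercive on $L^2(\mu)$. By Šneĭberg's theorem [11], $T$ is invertible on $L^r(\mu)$, with consistent inverses, for $r$ in an interval around $2$ that depends only on these bounds. Since $Df=\mathcal R_0T^{-1}\mathcal R_0^*H$, part 1 follows.

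For part 2, rescale to $t=1$. We use Davies' exponential weights. Let $\phi$ be bounded and real, with $|\nabla^k\phi|\le c$ for $1\le k\le m$. The forms $(AD(e^{-\phi}v),D(e^\phi v))$ and $(ADv,Dv)$ differ by $O(c)(\|v\|_\mu^2+\|Dv\|_\mu^2)$. For small $c$, coercivity gives
$$\sum_{k\le m}\|e^\phi\nabla^kJ_1g\|_\mu\lesssim\|e^\phi g\|_\mu.$$
Taking for $\phi$ a small multiple of a smoothed, truncated distance to $Q$, we obtain
$$Y:=\langle Lu\rangle_{3Q',2}+\sum_{k\le m}\langle\nabla^ku\rangle_{3Q',2}\lesssim\theta(Q,Q')\langle g\rangle_{Q,2}.$$
By (3), $\langle\nabla^ku\rangle_{3Q',q_0}\lesssim Y$ for $k<m$.

For the top derivative, normalize $\mu(Q')=1$ and let $\eta=\eta_{Q'}$. For a test function $v$ put $v_0=v-P_{3Q'}v$. Then
$$(AD(\eta u),Dv)=(Lu,\eta v_0)+(A[D,\eta]u,Dv)-(ADu,[D,\eta]v_0).$$
By (2) and (3), the right side is $O(Y\|Dv\|_{L^{q_0'}(3Q',\mu)})$. By Hahn–Banach it equals $(H,Dv)$, with $H$ supported in $3Q'$ and $\|H\|_{L^{q_0}(\mu)}\lesssim Y$. Now apply part 1. ∎

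## 3. Sufficiency

Assume (K), and fix $2<q<q_0$.

### 3.1. A trace inequality

The next estimate is of Fefferman–Phong type.

**Lemma 6.** If $s\ge2$, $w\in RH_s$ and (1) holds, then
$$\langle wh\rangle^{dx}_{Q,s}\lesssim w_Q\big(\langle h\rangle_{Q,q}+\ell(Q)^m\langle Dh\rangle_{Q,q}\big).$$

*Proof.* Normalize $\ell(Q)$, $w_Q$ and the bracket on the right to be $1$. Choose $\gamma>\gamma_w$ for which (1) still holds. Let $h_j=\sum_R1_RP_Rh$, where $R$ runs over the dyadic subcubes of $Q$ of side $2^{-j}$. Then $h_j\to h$ in $L^1(dx)$, and $\|wh_0\|_s\lesssim1$.

Put $x_R=\int_R|Dh|^qd\mu$, so that $\sum_Rx_R\le1$. By the $L^1$ Poincaré inequality, $|h_{j+1}-h_j|\lesssim2^{-jm}|Dh|_R\lesssim2^{-jm}\langle Dh\rangle_{R,q}$ on $R$. Using $RH_s$, we get
$$\|w(h_{j+1}-h_j)\|_s^s\lesssim2^{-jms}\Sigma_j,\qquad \Sigma_j=\sum_Rw_R^{s-s/q}|R|^{1-s/q}x_R^{s/q}.$$
Recall that $w_R\lesssim2^{j\gamma}$. If $s\ge q$, then $\Sigma_j^{1/s}\lesssim2^{j\gamma(q-1)/q+jn(1/q-1/s)}$. If $s<q$, Hölder's inequality and $\sum_Rw_R^s|R|\le\int_Qw^s\lesssim1$ give
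$$\Sigma_j=\sum_R(w_R^s|R|)^{1-s/q}(w_R^{s-1}x_R)^{s/q}\lesssim2^{j\gamma(s-1)s/q}.$$
In both cases (1) makes the telescoping series converge geometrically. ∎

### 3.2. Square functions

For $F\in L^2(d\mu\,dt/t)$ and dyadic cubes $Q,R$, set
$$[F]_Q^2=\int_{\ell(Q)/2}^{\ell(Q)}\langle F_t\rangle_{Q,2}^2\frac{dt}t,\qquad (\mathcal SF)^2=\sum_Q[F]_Q^21_Q,\qquad (\mathcal S_RF)^2=\sum_{Q\subset R}[F]_Q^21_Q.$$
Let $T_t$ be $\Psi_t$ or $\Theta_t=(t^{2m}L)^{1/2}J_t^2\mathcal R_{L^*}^*$. The quadratic estimates for injective maximal accretive operators [10] give
$$\|\mathcal S(T_tg)\|_\mu\lesssim\|g\|_\mu. \tag{4}$$
Lemma 5 for $L^*$ and duality give
$$\langle T_t(1_{Q'}g)\rangle_{Q,2}\lesssim\theta(Q,Q')\langle g\rangle_{Q',q_0'}. \tag{5}$$
Summing (5) over the cubes $Q'$ outside $3R$ produces a factor $e^{-c\ell(R)/\ell(Q)}$. Therefore
$$\mathcal S_R\big(T_t(1_{(3R)^c}g)\big)\lesssim M_{q_0'}g\quad\text{on }R. \tag{6}$$

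We use the following standard good-$\lambda$ principle.

**Lemma 7.** Let $\Phi\ge0$ and $\delta>0$. Suppose that
$$|\{x\in R:\mathcal S_RF>\lambda,\ \Phi\le\alpha\}|\lesssim(\alpha/\lambda)^\delta|R|$$
for all dyadic $R$ and $0<\alpha<\lambda$. Then $\|\mathcal SF\|_{L^p(\omega)}\lesssim\|\Phi\|_{L^p(\omega)}$ for all $\omega\in A_\infty$ and $1<p<\infty$.

*Proof.* By monotone convergence we may keep only finitely many $[F]_Q$. The set $\{\mathcal SF>\lambda\}$ is the disjoint union of the maximal cubes $R$ with $\sum_{Q\supset R}[F]_Q^2>\lambda^2$. On such a cube, $\mathcal SF>2\lambda$ implies $\mathcal S_RF>\lambda$. Hence, for some $\delta'>0$,
$$\omega\{\mathcal SF>2\lambda,\ \Phi\le\epsilon\lambda\}\lesssim\epsilon^{\delta'}\omega\{\mathcal SF>\lambda\}.$$
Integrate against $\lambda^{p-1}d\lambda$ and take $\epsilon$ small. ∎

**Proposition 8.** Let $\nu$ be $dx$ or $\mu$. Let $1<r_0<r\le2$ with $\nu\in A_{r_0}$, and suppose that
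$$\langle g\rangle_{Q,1}\lesssim\langle g\rangle^\nu_{Q,r_0},\qquad \langle\Psi_t(1_{Q'}g)\rangle_{Q,2}\lesssim\theta(Q,Q')\langle g\rangle^\nu_{Q',r_0}. \tag{7}$$
Then for $\omega\in A_\infty$, $1<p<\infty$, $g\in L^2(\mu)$ and $f\in\dot H^m_\mu$,
$$\|\mathcal S(\Psi_tg)\|_{L^p(\omega)}\lesssim\|M_r^\nu g\|_{L^p(\omega)},\qquad \|\mathcal S(\Theta_tADf)\|_{L^p(\omega)}\lesssim\|M^\nu_rDf\|_{L^p(\omega)}.$$

*Proof.* We verify the hypothesis of Lemma 7, with $\Phi$ the relevant maximal function. Put $\kappa=0$ for the first estimate and $\kappa=m$ for the second. We may assume $\Omega=\{\Phi>\alpha\}\ne\mathbb R^n$. Let $W$ run over its Whitney cubes.

*Step 1: decomposition.* If $\kappa=0$, let $b_W=1_W(g-\mu(W)^{-1}\int_Wg\,d\mu)$. By (7), $|g-\sum b_W|\lesssim\alpha$.

If $\kappa=m$, we use Auscher's decomposition [1]. Let $b_W=\chi_W(f-P_{3W}f)$, where $\{\chi_W\}$ is a smooth partition of unity on $\Omega$ subordinate to $\{2W\}$. By (2), $\sum Db_W$ converges in $L^2(\mu)$. On a Whitney cube $W_0$,
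$$Df-\sum_WDb_W=\sum_WD\big(\chi_W(P_{3W}f-P_{3W_0}f)\big).$$
When $2W$ meets $W_0$, Poincaré's inequality bounds the $k$-th derivatives of $P_{3W}f-P_{3W_0}f$ on $W_0$ by $C\alpha\ell(W_0)^{m-k}$. So $|Df-\sum Db_W|\lesssim\alpha$ almost everywhere.

In both cases $b_W$ is supported in $2W$ and $\langle b_W\rangle^\nu_{3W,r}\lesssim\alpha\ell(W)^\kappa$. The function to be estimated splits as $F+B$. Here $F$ is $\Psi_t$ or $\Theta_t$ applied to a function bounded by $C\alpha$, and
$$B_t=\sum_it^{-\kappa}\Psi_tb_i,\qquad b_i=\sum_{\ell(W)=2^{-i}}b_W.$$
By (4) and (6),
$$\int_R(\mathcal S_RF)^2d\mu\lesssim\alpha^2\mu(R). \tag{8}$$

*Step 2: decay between scales.* Let $X_i=\bigcup_{\ell(W)=2^{-i}}3W$, so that $\sum_i1_{X_i}\lesssim1$. We claim that there is $\delta>0$ such that, for dyadic $Q,Q'$ of side $2^{-j}$ with $Q\not\subset\Omega$,
$$\langle t^{-\kappa}\Psi_t(1_{Q'}b_i)\rangle_{Q,2}\lesssim\alpha\,2^{-\delta|i-j|}\,\theta(Q,Q')\Big(\frac{\nu(X_i\cap7Q')}{\nu(Q')}\Big)^{1/2}. \tag{9}$$

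Suppose $i<j$ and $1_{Q'}b_i\ne0$. Then $Q'\subset3W\subset X_i$ for some $W$ of side $2^{-i}$. Since $Q\not\subset9W$, we have $\operatorname{dist}(Q,Q')\gtrsim2^{-i}$. Doubling gives $t^{-\kappa}\langle b_i\rangle^\nu_{Q',r}\lesssim\alpha2^{C(j-i)}$. The exponential factor in (7) absorbs this loss, and (9) follows.

Suppose $i\ge j$. Then
$$\langle b_i\rangle^\nu_{Q',r}\lesssim\alpha2^{-i\kappa}\big(\nu(X_i\cap7Q')/\nu(Q')\big)^{1/r},$$
and $1/r\ge1/2$. If $\kappa=m$, this and (7) give (9).

If $\kappa=0$, we use cancellation. Let $\mathbb E_i$ be $\mu$-averaging over dyadic cubes of side $2^{-i}$, so that $\mathbb E_ib_i=0$. Consider $\Psi_t1_{Q'}(I-\mathbb E_i)$ as an operator into $L^2(Q,\mu)$, with all measures normalized. By (7), its norm on $L^{r_0}(Q',\nu)$ is $O(\theta)$. Its norm on $L^\infty(Q')$ is $O(2^{j-i}\theta)$, by duality. Indeed, for $h=\Psi_t^*v$ with $v$ supported in $Q$, Lemma 5 gives
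$$\langle h-\mathbb E_ih\rangle_{Q',2}\lesssim2^{-i}\langle\nabla h\rangle_{Q',2}\lesssim2^{j-i}\theta(Q,Q')\langle v\rangle_{Q,2}.$$
By Riesz–Thorin, its norm on $L^r(Q',\nu)$ is $O(2^{-\delta(i-j)}\theta)$. This proves (9).

*Step 3: summation.* By (9) and Cauchy–Schwarz, for $Q\not\subset\Omega$ of side $2^{-j}$,
$$\nu(Q)[B]_Q^2\lesssim\alpha^2\sum_i2^{-\delta|i-j|}\sum_{Q'}\theta(Q,Q')\,\nu(X_i\cap7Q').$$
Summing over such $Q\subset R$ gives
$$\int_{R\setminus\Omega}(\mathcal S_RB)^2d\nu\lesssim\alpha^2\sum_i\int_{X_i}e^{-c\operatorname{dist}(x,R)/\ell(R)}d\nu\lesssim\alpha^2\nu(R).$$
Apply Chebyshev's inequality to this estimate and to (8). Since $\mu,\nu\in A_\infty$, the hypothesis of Lemma 7 follows. ∎

### 3.3. Proof of Theorem 2

*Estimates for $L$.* Increase $s$ slightly, keeping $w\in RH_s$ and (1). Then $r_0=s'<\min\{p,2\}$. We check (7) for $\nu=dx$. The first inequality follows from Hölder's inequality and $RH_s$. For $v$ supported in $Q$, Lemmas 5 and 6 give
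$$\langle w\Psi_t^*v\rangle^{dx}_{Q',s}\lesssim w_{Q'}\,\theta(Q,Q')\langle v\rangle_{Q,2},$$
which is dual to the second. Proposition 8, with $r_0<r<\min\{p,2\}$, yields
$$\|\mathcal S(\Psi_tg)\|_p\lesssim\|g\|_p,\qquad\|\mathcal S(\Theta_tADf)\|_p\lesssim\|Df\|_p. \tag{10}$$

*Estimates for $L^*$.* Let $\widetilde\Theta_t=t^mJ_t^{*2}D^*$. By (5), Proposition 8 applies to $L^*$ with $\nu=\mu$ and $q_0'=r_0<r<q'$.

Given $H\in L^2(\mu)\cap L^{q'}(\mu)$, solve $D^*A^*Df=D^*H$. Then $\widetilde\Theta_tH=\widetilde\Theta_tA^*Df$, so Proposition 8 and Lemma 5 give
$$\|\mathcal S(\widetilde\Theta_tH)\|_{L^{q'}(\mu)}\lesssim\|Df\|_{L^{q'}(\mu)}\lesssim\|H\|_{L^{q'}(\mu)}.$$
For general $H\in L^2(\mu)$, apply this to $1_{3R}H$ and apply (6) to the remainder. We get
$$\int_{R\cap\{M_{q'}H\le\alpha\}}\mathcal S_R(\widetilde\Theta_tH)^{q'}d\mu\lesssim\alpha^{q'}\mu(R).$$
Thus Lemma 7 applies with $\Phi=M_{q'}H$.

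Since $w\in RH_{p'}$, we have $w^{p'}\in A_\infty$. Moreover $w^{p'-1}\in A_{p'/q'}(\mu)$. Indeed, the two $\mu$-averages in that condition are $(w^{p'})_Q/w_Q$ and $(w^{-1/(q/p-1)})_Q/w_Q$. By $RH_{p'}$ and $A_{q/p}$, they are bounded by the corresponding powers of $w_Q$. Hence $M_{q'}$ is bounded on $L^{p'}(w^{p'}dx)$, and
$$\|w\,\mathcal S(\Psi_t^*h)\|_{p'}\lesssim\|wh\|_{p'},\qquad\|w\,\mathcal S(\widetilde\Theta_tH)\|_{p'}\lesssim\|wH\|_{p'}. \tag{11}$$

*Conclusion.* The Calderón reproducing formula for $z^{3/2}(1+z)^{-4}$ gives
$$(L^{1/2}f,h)=c\int_0^\infty(\Theta_tADf,\Psi_t^*h)\frac{dt}t,\qquad(\mathcal R_Lg,H)=c\int_0^\infty(\Psi_tg,\widetilde\Theta_tH)\frac{dt}t.$$
Also $\int_0^\infty|(F_t,G_t)|\frac{dt}t\le\int\mathcal SF\,\mathcal SG\,w\,dx$. Apply (10) and (11), and take the supremum over bounded, compactly supported $h$ and $H$. This proves (K$_p$). ∎

**Proof of (a)⇒(b)⇒(c) in Theorem 1.** Under (a), we have $s=p'$ and $r_w<q/p$. Regard the left side of (1) as a function of $q$. At $q=2$ it equals $\gamma_w/2+n(1/2-1/p')\le m$. Since $\gamma_w<n$, it is strictly decreasing wherever it is positive. So (1) holds for every $q>2$, and (b) follows. Finally, (b) implies (c) because (K) is automatic for symmetric systems. ∎

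## 4. Necessity

### 4.1. Admissible energy densities

Fix $\sigma,\tau>1$ so close to $1$ that $w^{\sigma\tau}\in A_2$, and define
$$\mathcal Mf(x)=\sup_{Q\ni x}|f|_Q\,\max\Big\{\frac{w(x)}{w_Q},\frac{w_Q}{w(x)}\Big\}^\sigma.$$
This operator is bounded on $L^\tau(dx)$. To see this, let $\omega=w^{\pm\sigma\tau}\in A_2$, so that $\omega_Q\approx w_Q^{\pm\sigma\tau}$. Define $u\in(1,\tau)$ by $2/u=1+1/\tau$. For $f=h\omega^{1/\tau}$, Hölder's inequality gives
$$|f|_Q\le(|h|^u\omega)_Q^{1/u}(\omega^{-1})_Q^{1/u'}\lesssim\omega_Q^{1/\tau}\langle h\rangle^\omega_{Q,u}.$$
So each of the two terms in $\mathcal Mf$ is at most $C\omega^{1/\tau}M^\omega_uh$, which has $L^\tau$ norm $O(\|f\|_\tau)$.

Let $B=2\|\mathcal M\|_{L^\tau\to L^\tau}$. Call a nonzero function $0\le\rho\in L^\tau$ *admissible* if $\mathcal M\rho\le B\rho$. Every nonzero $0\le h\in L^\tau$ has an admissible majorant with $\|\rho\|_\tau\le2\|h\|_\tau$, namely Rubio de Francia's series $\rho=\sum_{k\ge0}B^{-k}\mathcal M^kh$.

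Fix an admissible $\rho$ and put
$$a=(\rho/w)^{1/2},\qquad b=(\rho w)^{1/2}=wa.$$
By Cauchy–Schwarz and admissibility, for almost every $x\in Q$,
$$a_Q\lesssim(\rho_Q/w_Q)^{1/2}\lesssim a(x),\qquad b_Q\le(\rho_Qw_Q)^{1/2}\lesssim b(x). \tag{12}$$
In particular $\rho,a,b\in A_1$. In Sections 4.2 and 4.3, constants depend only on $n,m,[w]_{A_2},\sigma,B$, and on $\epsilon$ where indicated.

### 4.2. Prescribing a div–curl product from below

A *pair* $(U,G)$ consists of a real vector-valued function $U$ and a real tensor field $G$ of the same shape as $DU$. We call $G$ *solenoidal* if $\int G\cdot D\phi\,dx=0$ for all test functions $\phi$. The direct sum of pairs is formed by listing their components, so the products $G\cdot DU$ add.

**Lemma 9.** Let $\epsilon>0$ and let $W$ be a cube. Let $f$ be real, with $|f|\le1_W$ and $\int f=0$. There is a pair with $2n$ components, supported in $3W$, such that $G$ is solenoidal and
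$$|DU|+|G|\le C_\epsilon,\qquad G\cdot DU\ge f-\epsilon1_{3W}.$$

*Proof.* Let $W$ be the unit cube centered at $0$. For $u=(u_1,\dots,u_n)$ put $\mathcal Bu=\sum_j\partial_j^mu_j$.

*Step 1.* Regard $3W$ as a torus with normalized measure. We claim that, for $K=K(\epsilon)$ large, some periodic $u$ satisfies $\|Du\|_\infty\le K$ and $\mathcal Bu\ge f-\epsilon$. The argument combines positivity with a weak type bound, as in Allard's strong constancy lemma.

Suppose there is no such $u$. Separate the weak-* compact convex set $\{\mathcal Bu:\|Du\|_\infty\le K\}$ from the weak-* closed convex set $\{h\ge f-\epsilon\}$ in $L^\infty$. This gives $\phi\ge0$ with $\int\phi=1$ and
$$0\le\sup_{\|Du\|_\infty\le K}\int\phi\,\mathcal Bu<\int\phi f-\epsilon<1.$$
By Hahn–Banach, $\int\phi\,\mathcal Bu=\int Du\cdot dH$ for smooth $u$, where $H=(H_j)$ is a measure of mass at most $1/K$. For nonzero frequencies $\xi$, it follows that
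$$\widehat\phi(\xi)=\frac{\sum_j\xi_j^m\,\xi^{\otimes m}\cdot\widehat H_j(\xi)}{\sum_j\xi_j^{2m}}.$$
This multiplier is smooth and homogeneous of degree zero, hence of weak type $(1,1)$. After mollifying and passing to the limit, we get $|\{|\phi-1|>y\}|\le C/(Ky)$. Since $\phi\ge0$ has mean $1$,
$$\epsilon<\int(\phi-1)f\le\int|\phi-1|=2\int(1-\phi)_+\le2y+\frac{2C}{Ky}.$$
For $y=K^{-1/2}$ and $K$ large, this is a contradiction.

*Step 2.* Normalize $u$ to have mean zero. Take $\chi\in C_c^\infty(2W)$ with $0\le\chi\le1$ and $\chi=1$ on $W$. Then $\mathcal B(\chi u)=\chi\mathcal Bu+e$, where $e$ has Lipschitz norm at most $C_\epsilon$.

The function $\mathcal Bu-f\ge-\epsilon$ has mean zero, so its $L^1$ norm is $O(\epsilon)$. Hence $\int e=-\int\chi(\mathcal Bu-f)=O(\epsilon)$. By mollifying $e$ and correcting its mean, we approximate it uniformly within $O(\epsilon)$ by a smooth function of mean zero supported inside $\frac52W$. Integrating in one variable at a time gives $V\in C_c^\infty(\frac52W)$ with $\|V\|_{C^1}\le C_\epsilon$ and $|\operatorname{div}V+e|\lesssim\epsilon$. Thus
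$$\sum_j\partial_j^m(\chi u_j)+\sum_i\partial_iV_i\ge f-C\epsilon1_{3W}.$$

*Step 3.* For $v\in C_c^\infty$ and $i\ne j$, the field $G$ defined by
$$G\cdot D\phi=\partial_iv\,\partial_j^m\phi-\partial_jv\,\partial_i\partial_j^{m-1}\phi$$
is solenoidal. Let $\chi_1\in C_c^\infty(3W)$ equal $1$ on $\frac52W$. The choice $(v,\phi)=(\chi_1x_i,\chi u_j)$ produces $\partial_j^m(\chi u_j)$. The choice $(v,\phi)=(V_i,\chi_1x_j^m/m!)$ produces $\partial_iV_i$. Take the direct sum of these $2n$ pairs $(\phi,G)$ and rename $\epsilon$. ∎

**Lemma 10.** Let $\epsilon>0$ and let $R$ be a cube. Let $f$ be real, with $|f|\le\rho1_R$ and $\int f=0$. There is a pair with $N_\epsilon$ components, supported in $3R$, such that $U\in H^m_\mu$, $G$ is solenoidal, and
$$|DU|\le C_\epsilon a,\qquad|G|\le C_\epsilon b,\qquad G\cdot DU\ge f-\epsilon\rho1_{3R}.$$

*Proof.* Put $\alpha_k=2^k\rho_R$ and $\mathcal W_0=\{R\}$. For $k\ge1$, let $\mathcal W_k$ consist of the maximal dyadic subcubes $W$ of $R$ with $9W\subset\{M\rho>\alpha_k\}$. These families are nested. Within each family, a cube $3W$ meets boundedly many others. Since $\rho\in A_1$, we have $\rho_W\approx\alpha_k$ for $W\in\mathcal W_k$.

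Let $g_k$ equal $f_W$ on each $W\in\mathcal W_k$, and $f$ elsewhere. Then $g_0=0$, $|g_k|\lesssim\alpha_k$, and $g_k\to f$ almost everywhere. So $f$ is the sum of the functions $f_{k,W}=1_W(g_{k+1}-g_k)$, $W\in\mathcal W_k$. Each has mean zero and size $O(\alpha_k)$.

Apply Lemma 9 and multiply $U$ and $G$ by suitable constants. We obtain pairs supported in $3W$ with
$$G_{k,W}\cdot DU_{k,W}\ge f_{k,W}-\epsilon\alpha_k1_{3W},$$
$$|DU_{k,W}|\le C_\epsilon(\alpha_k/w_W)^{1/2},\qquad|G_{k,W}|\le C_\epsilon(\alpha_kw_W)^{1/2}.$$
On $3W$, admissibility gives $\alpha_k\lesssim\rho$ and $(w/w_W)^{\pm1}\lesssim(\rho/\alpha_k)^{1/\sigma}$. With $\delta=(1-1/\sigma)/2>0$, it follows that
$$|DU_{k,W}|\le C_\epsilon\,a\,(\alpha_k/\rho)^\delta,\qquad|G_{k,W}|\le C_\epsilon\,b\,(\alpha_k/\rho)^\delta. \tag{13}$$

To use only finitely many components, we colour the pairs, as in Assouad's embedding theorem. Colour each $\mathcal W_k$ with boundedly many colours, so that cubes of the same colour have disjoint triples. Refine the colour by recording $k$ modulo a large integer $K$. Add the pairs of each colour, and take the direct sum over colours.

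By (13), these series converge in $H^m_\mu$ and in $L^2(w^{-1})$, with the required upper bounds. The diagonal terms of $G\cdot DU$ sum to at least $f-C\epsilon\rho1_{3R}$, with $C$ independent of $\epsilon$. Cross terms involve levels that differ by at least $K$, so by (13) they total at most $C_\epsilon2^{-K\delta}\rho$. Choose $K$ large and rename $\epsilon$. ∎

### 4.3. Eigenfunctions

Let $Q_0$ be the unit cube centered at $0$, and put
$$\mathcal IV(x)=\int_{|x-y|\le25\sqrt n}|x-y|^{1-n}|V(y)|\,dy.$$
Note that $\mathcal IV\lesssim MV$.

**Proposition 11.** Let $\varphi\in C_c^\infty(3Q_0)$ be real, with $|D\varphi|\le a$. There exist a real symmetric system with $\Lambda^{-1}\le A\le\Lambda$, a number $\lambda>0$, and $U\in H^m_\mu$ such that $LU=\lambda U$ and
$$|DU|\approx ae^{-|x|},\qquad|\varphi|\lesssim|U|\lesssim ae^{-|x|},\qquad|U|\lesssim\mathcal I(DU).$$
Moreover, $U=D^*(\Gamma/w)$ for a field $\Gamma$ with $|\Gamma|\lesssim\mathcal I(wU)$. The numbers $N,\Lambda,\lambda$ and all constants are independent of $\rho$ and $\varphi$.

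*Proof. Step 1: completion.* Let $R$ have side $1$ or $5$. Let $u\in H^m_\mu$ be supported in $3R$, with $|Du|\le a$. Then $|u|\lesssim Ma\lesssim a$.

Fix a standard bump $\zeta\ge0$ supported in $5R\setminus3R$. Choose a polynomial $P$ of degree less than $m$ so that $\tilde u=u-\zeta P$ is $\mu$-orthogonal to all such polynomials. Then
$$\mu(R)\|P\|_{L^\infty(5R)}^2\lesssim\int\zeta|P|^2d\mu=\int u\cdot P\,d\mu\lesssim\|P\|_{L^\infty(5R)}\int_{5R}b\,dx.$$
By (12), $|\tilde u|+|D\tilde u|\lesssim a$. Applying (2) on $5R$ to a test function $\phi$, we obtain a field $\Gamma_u$ supported in $5R$ with
$$\int\Gamma_u\cdot D\phi\,dx=\int\tilde u\cdot\phi\,d\mu,\qquad|\Gamma_u|\lesssim\mathcal I(w\tilde u)\lesssim b. \tag{14}$$

*Step 2: one unit cube.* Let $R$ be a unit cube. Choose $u=c(\rho_R/w_R)^{1/2}\eta_R$, with $c\approx1$, so that $\int\tilde u^2d\mu=\int_R\rho$. By (14), the function
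$$f=\rho1_R-\Gamma_u\cdot D\tilde u$$
has mean zero, and $|f|\lesssim\rho1_{5R}$.

Lemma 10 on $5R$ gives a pair $(V,H)$ supported in $15R$, with $H$ solenoidal and $H\cdot DV\ge f-\epsilon\rho1_{15R}$. Complete $V$ to $\tilde V$ by Step 1 on $5R$. This does not change $V$ on the support of $H$. Define
$$U_R=(\lambda^{-1/2}\tilde u,\ \tilde V),\qquad G_R=(\lambda^{1/2}\Gamma_u,\ H+\lambda\Gamma_V).$$
This pair is supported in $25R$ and satisfies $D^*(G_R/w)=\lambda U_R$. If $\lambda=\lambda(\epsilon)$ is small, then
$$G_R\cdot DU_R=\Gamma_u\cdot D\tilde u+H\cdot DV+\lambda\Gamma_V\cdot D\tilde V\ge\rho1_R-2\epsilon\rho1_{25R}.$$

*Step 3: all unit cubes.* For $z\in\mathbb Z^n$, multiply the pair for $R=z+Q_0$ by $e^{-|z|}$. Pairs whose indices are congruent modulo $26$ have disjoint supports. Add these, and take the direct sum over congruence classes. If $\epsilon=\epsilon(n)$ is small, the resulting pair satisfies $D^*(G/w)=\lambda U$ and
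$$|U|+|DU|+|G/w|\lesssim ae^{-|x|},\qquad(G/w)\cdot DU\gtrsim a^2e^{-2|x|}. \tag{15}$$
These properties persist when we adjoin the component $(c'\tilde\varphi,c'\lambda\Gamma_\varphi)$ with $c'>0$ small. Then $|U|\gtrsim|\varphi|$.

Each component of $U$ is a sum of disjointly supported pieces, each lying in a cube of side $25$. This gives $|U|\lesssim\mathcal I(DU)$. Assembling the fields (14) in the same way gives $\Gamma$.

*Step 4: the coefficients.* Put $E=DU$, $F=G/w$ and
$$A=I-\frac{EE^*}{|E|^2}+\frac{FF^*}{F^*E}. \tag{16}$$
Then $A$ is real symmetric and $AE=F$. Its quadratic form is $|\xi^\perp|^2+|F^*\xi|^2/F^*E$, where $\xi^\perp$ is the part of $\xi$ orthogonal to $E$. By (15), this is comparable to $|\xi|^2$. Hence $A$ is uniformly elliptic and $LU=\lambda U$. ∎

### 4.4. Proof of (c)⇒(a)

**Lemma 12.** Let $\omega\in A_2$ and $1<p<\infty$. Let $T$ be linear and bounded on $L^2(\omega)$, with $\|TZ\|_p\lesssim\|Z\|_p$ for all $Z\in L^2(\omega)$. If $V\in L^2(\omega)\cap L^1(dx)$ and $V=TZ$ with $|Z|\lesssim\mathcal IV$, then $\|V\|_p\lesssim\|V\|_1$.

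*Proof.* We do not yet know that $\|V\|_p$ is finite, so we use the lattice norms
$$\|V\|_{(t)}=\inf\{\|V_0\|_p+t\|V_1\|_{L^2(\omega)}:V=V_0+V_1\}<\infty.$$
Both $T$ and $M$ are bounded in these norms, uniformly in $t$. Splitting the kernel of $\mathcal I$ at radius $\epsilon$ gives $\mathcal IV\le C\epsilon MV+C_\epsilon1_{B(0,25\sqrt n)}*|V|$. Therefore
$$\|V\|_{(t)}\le C\epsilon\|V\|_{(t)}+C_\epsilon\|V\|_1.$$
Absorb the first term, let $t\to\infty$, and use Fatou's lemma. ∎

Assume (c). Translating, dilating, or multiplying $w$ by a constant changes none of the constants in (c) or in the construction. So any given cube may be taken to be $Q_0$, with $w_{Q_0}=1$.

Let $h\ge0$ be supported in $Q_0$, with $\|h\|_\tau=1$. Let $\rho\ge h$ be its admissible majorant, so that $\rho_{Q_0}\le2$. Take $U$ from Proposition 11. By (12) and doubling, $\|DU\|_1+\|wU\|_1\lesssim1$. Since $L$ is self-adjoint and $L^{1/2}U=\lambda^{1/2}U$,
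$$DU=\lambda^{1/2}\mathcal R_LU,\qquad wU=\lambda^{1/2}w\,\mathcal R_L^*(\Gamma/w).$$
By duality, $Z\mapsto w\mathcal R_L^*(Z/w)$ is bounded on $L^2(w^{-1})$ and on $L^{p'}(dx)$. Lemma 12 therefore gives $\|DU\|_p+\|wU\|_{p'}\lesssim1$. Consequently
$$\int_{Q_0}(h/w)^{p/2}dx\lesssim1,\qquad\|w\varphi\|_{p'}\lesssim1. \tag{17}$$

If $p>2$, we may choose $\tau<p/2$. The first inequality then fails for a suitable $h$ supported on a set where $w$ is bounded. So $p\le2$.

Taking the supremum over $h$ now gives $\int_{Q_0}w^{-\tau/(2\tau/p-1)}\lesssim1$. As the cube was arbitrary, $w\in A_{2\tau/p}$. Letting $\tau\downarrow1$ gives $r_w\le2/p$.

Finally, let $Q\subset Q_0$ have side $\ell$, and take $h=|Q|^{-1/\tau}1_Q$. By (12), we may choose $\varphi=c\,\ell^{m-n/(2\tau)}w_Q^{-1/2}\eta_Q$. The second inequality in (17) yields
$$\ell^{m-n/(2\tau)}w_Q^{-1/2}\|w\|_{L^{p'}(Q,dx)}\lesssim1.$$
For $Q=Q_0$ this says $w\in RH_{p'}$. In general $\|w\|_{L^{p'}(Q,dx)}\ge\ell^{n/p'}w_Q$, so
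$$w_Q\lesssim\ell^{-(2m-n/\tau+2n/p')}.$$
Letting $\tau\downarrow1$ gives $\gamma_w\le2m+n-2n/p$. Theorem 1 is proved. ∎

## 5. Scalar operators with power weights

Let $w=|x|^{-\gamma}$ and $d=n-\gamma$. Then $\gamma_w=\max\{\gamma,0\}$ and $r_w=\max\{1,1-\gamma/n\}$. Also $w\in RH_2$ exactly when $\gamma<n/2$. Since $[w]_{A_2}$ is bounded for $|\gamma|\le n/2$, part 1 of Theorem 4 follows from Theorem 2.

For part 2 we use homogeneous solutions, modelled on the classical examples of Meyers, De Giorgi, Maz'ya and Frehse.

**Lemma 13.** Let $\beta\ne m-d/2$ be real, and let $z=\beta+i$. There is a scalar operator satisfying (K), with coefficients smooth off the origin, and a smooth function $v\not\equiv0$ on $\mathbb R^n\setminus\{0\}$, homogeneous of degree $z$, such that $D^*ADv=0$ there.

*Proof.* For $m=1$, let $e=x/|x|$ and $\zeta=z(z+d-2)/(n-1)$. This number is not real, so its principal square root has positive real part. Take
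$$A=\zeta^{-1/2}e\otimes e+\zeta^{1/2}(I-e\otimes e),\qquad v=|x|^{z-1}x_1.$$
The equation follows by separation of variables, and (K) holds by [8].

For $m\ge2$, let $v=|x|^z$ and $v'=|x|^{z'}$, where $z'=2m-d-\bar z\ne z$. For a function $\Phi(|x|^2)$, the tensor of $m$-th derivatives determines both $\Phi^{(m)}$ and $\Phi^{(m-1)}$, because $m,n\ge2$. For $v$, their ratio is $(z/2-m+1)|x|^{-2}$. Hence $E=Dv$ and $Dv'$ are nowhere parallel.

Let $F$ be the projection of $E$ onto the orthogonal complement of $Dv'$, and define $A$ by (16). Then $A$ is Hermitian, positive definite, smooth and homogeneous of degree zero, and $AE=F$. By rotation invariance and homogeneity, $D^*F=c|x|^{z-2m}$.

Let $\chi_k$ be a standard radial cutoff, equal to $1$ for $1/k\le|x|\le k$ and supported in $1/(2k)\le|x|\le2k$. Since $F\perp Dv'$,
$$c\int\chi_k|x|^{-n}dx=(F,D(\chi_kv'))=O(1)\qquad(k\to\infty).$$
So $c=0$. ∎

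**Proof of Theorem 4, part 2.** In each case, suppose that $\mathcal R_L$ is bounded on $L^2(dx)$. By interpolation, it is then bounded on $L^2(|x|^{-\gamma'})$ for every $\gamma'$ between $0$ and $\gamma$. Note that $Dv\not\equiv0$ in Lemma 13, since $z$ is not real.

*Case $\gamma<0$.* By (3) and Hölder's inequality, $H^m_\mu\subset L^2(|x|^{-\delta}\mu)$ for some $0<\delta<-\gamma$. Apply Lemma 13 with $\beta=m-d/2+\delta/2$. Then $f=\eta_{Q_0}v$ lies in $H^m_\mu$, but $Df\notin L^2(|x|^{-\delta}\mu)$.

The distribution $\operatorname{div}_m(wADv)$ is supported at the origin and homogeneous of non-real degree, so it vanishes. Hence $f$ is in the domain of $L$, and $L^{1/2}f\in H^m_\mu\subset L^2(|x|^{-\delta}\mu)$. This contradicts the interpolated bound.

*Case $\gamma>2m$.* Here $n>2m$. If $g\in H^m_\mu$ and $Dg\in L^2(dx)$, the Hardy–Rellich inequality gives $\||x|^{-m}(g-P)\|_2\lesssim\|Dg\|_2$ for some polynomial $P$. Since $\gamma>2m$, this $P$ lies in $L^2(\mu)$ near infinity. Since $\gamma<n$, it follows that $P=0$.

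Therefore, for $f$ in the domain of $L$,
$$\||x|^{-m}Df\|_2\lesssim\||x|^{-m}L^{1/2}f\|_2\lesssim\|DL^{1/2}f\|_2\lesssim\|Lf\|_2.$$
Apply Lemma 13 with $\beta=2m-n/2$, and take $f=\chi_kv$. The right side stays bounded, while the left side grows like $\sqrt{\log k}$. This is a contradiction.

*Case $n/2\le\gamma\le2m$.* Take $A=I$ and $\eta=\eta_{Q_0}$. For $f\in\dot H^m_\mu$ with $Df\in L^2(dx)$, put $f_1=\eta(f-P_{3Q_0}f)$ and $f_2=f-f_1$.

The fractional Hardy inequality, valid since $\gamma<n$, gives $\|f_1\|_\mu\lesssim\|f_1\|_{H^{\gamma/2}}\lesssim\|Df\|_2$. Since $Df_2=0$ on $Q_0$ and $w$ is bounded elsewhere, $\|Df_2\|_\mu\lesssim\|Df\|_2$. Thus
$$|(L^{1/2}f,\eta)|\le\|f_1\|_\mu\|L^{1/2}\eta\|_\mu+\|Df_2\|_\mu\|\eta\|_\mu\lesssim\|Df\|_2.$$
So $(g,\eta)$ is an $L^2(dx)$-bounded linear functional of $\mathcal R_Lg$.

Take $g_t=t^{n/2}1_{Q_0}(t\,\cdot)$. Since $\mathcal R_L$ commutes with dilations, $\mathcal R_Lg_t\to0$ weakly in $L^2(dx)$ as $t\to\infty$. Hence $(g_t,\eta)\to0$. But $(g_t,\eta)=ct^{\gamma-n/2}$ with $c>0$, a contradiction. ∎

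**A counterexample to [13, Theorem 1.1].** Let $n=3$, $m=2$ and $w=|x|^{-3/2}$. This weight lies in $A_1\cap RH_{7/4}$, as that theorem requires. With $\Pi=I-x\otimes x/|x|^2$, consider the elliptic form
$$\int\Big(|\nabla^2f|^2-\tfrac34|\Pi\,\nabla^2f\,\Pi|^2\Big)d\mu.$$
For radial $f$, integration by parts shows that it equals
$$\int\Big(|f''|^2+\tfrac12|f'/r|^2\Big)d\mu=\|Tf\|_\mu^2,\qquad T=-\partial_r^2-\frac1{2r}\partial_r.$$
The Bessel operator $T$ is nonnegative and essentially self-adjoint in $L^2(r^{1/2}dr)$ on smooth, even, compactly supported functions. Since $L$ commutes with rotations, $L^{1/2}=T$ on radial functions.

Now $Tr^{1/2}=0$. For the test functions $f_k=\chi_k|x|^{1/2}$, we therefore have $\|L^{1/2}f_k\|_2=O(1)$, whereas $\|\nabla^2f_k\|_2^2\approx\log k$.
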